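# Absence of Bose-Einstein condensation in the metastable Bose gas with large negative scattering length, to all orders in the virial expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a homogeneous Bose gas with negative scattering length can reach Bose-Einstein condensation (BEC) while it is still metastable. For attractive Gaussian wells and their superpositions we prove that it cannot, in any self-consistent resummation of the exact cluster expansion. The resummation may be exact through any virial order and may contain infinitely many irreducible many-body processes. On the whole gas branch, the density and the zero-momentum occupation obey bounds fixed by one 2-body quantity, and these remain finite in the unitary limit. A similar bound holds for partial sums of the exact virial series. We also analyze the 2-body S-matrix integral equation for every negative scattering length. Its bosonic critical line, previously identified with strongly coupled BEC, is a spinodal with positive pseudo-energy. Its fermionic version has no phase transition.

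## I. Introduction

A Bose gas with attractive interactions is at best metastable. Since Feshbach resonances make the whole range of negative scattering lengths $a_s$ accessible, it is natural to ask whether such a gas can condense before it collapses.

For small $|a_s|$, mean-field and ladder approximations indicate that a homogeneous gas collapses first [1–3]. A combinatorial analysis of the partition function by Koh reaches a similar conclusion [4]. For large $|a_s|$ the answer has depended on the approximation. Nozières–Schmitt-Rink theory gives a mechanically stable gas, which becomes unstable once interactions between pairs are added [5].

A different answer came from the S-matrix formalism of How and LeClair [6]. They questioned whether the weak coupling results extend to unitarity, and reported a strongly coupled BEC there at $n\lambda_T^3\approx1.3$ [7]. LeClair, Marcelino, Nicolai and Roditi extended this to a critical line for all $a_s<0$ [8]. These calculations sum only 2-body processes, whereas 3-body physics already enters the third virial coefficient [9].

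In this paper we treat all orders at once. Our main result is that in every self-consistent resummation of the cluster expansion, as defined in section III, the density $n$ and the occupation numbers $f(k)$ satisfy

$$
n\lambda_T^3\le\frac1\gamma,\qquad f(k)\le\frac{1}{\sqrt{2e}\,\gamma k},\qquad f(0)\le 2+\frac{840}{\gamma^2}\tag{1}
$$

up to and including the end of the gas branch. Here $k$ is in thermal units and $\gamma$ is determined by the 2-body problem. For short-range potentials, $\gamma\simeq2|a_s|/\lambda_T$ at weak coupling and $\gamma\to4\sqrt2/3\pi$ at unitarity. Condensation requires $f(0)\to\infty$, so it is excluded. Since the bounds do not depend on which diagrams are kept, it cannot be approached by going to higher orders either. We know of no earlier bound that is uniform in both the order and the coupling.

Sections II and III define the model and its diagrams. Section IV derives (1) and a version for the exact series, using a combinatorial estimate proved in Appendix A. Sections V and VI treat the integral equation of [8] for bosons and fermions. No numerical solutions are used.

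## II. Conventions, Potential, Scattering length

We set $\hbar=k_B=1$ and use the variables of [8]: $\lambda_T=\sqrt{2\pi/mT}$, $\alpha=\lambda_T/a_s$ and $z=e^{\mu/T}$. Momenta are in units of $\sqrt{2mT}$. In terms of the virial coefficients $b_N$,

$$
q\equiv n\lambda_T^3=\int\frac{d^3k}{\pi^{3/2}}\,f(k)=\sum_N Nb_Nz^N,\qquad \chi\equiv z\,\partial_zq=\sum_NN^2b_Nz^N .
$$

The isothermal compressibility is $\chi/(nTq)$.

Three or more bosons require a potential of non-zero range. We take any bounded, attractive superposition of Gaussians, with Fourier transform

$$
\tilde V(k)=-T\lambda_T^3\int_0^1d\rho(\eta)\,e^{-\eta k^2},\qquad d\rho\ge0 .\tag{2}
$$

The standard well $-V_0e^{-r^2/r_0^2}$ has $\eta=\pi r_0^2/\lambda_T^2$, so it is included whenever $r_0\le\lambda_T/\sqrt\pi$. Raising $V_0$ up to the first resonance produces every $a_s<0$.

The strength of the interaction will enter through one number. Let $\psi$ solve $-\partial_\tau\psi=(-\nabla^2/m+V)\psi$ with $\psi(\mathbf r,0)=1$, and define

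$$
\gamma=\lambda_T^{-3}\int d^3r\,\bigl[\psi(\mathbf r,1/T)-1\bigr].\tag{3}
$$

The Laplace transform in $\tau$ of $\int(\psi-1)$ is $-t(-E)/E^2$, where $t$ is the 2-body T-matrix between states of zero momentum. As $r_0\to0$ at fixed $a_s<0$,

$$
-t(-E)\to\frac{4\pi/m}{1/|a_s|+\sqrt{mE}} .
$$

Since $\int(\psi-1)$ increases with $\tau$, the limit can be inverted pointwise. With $\xi=|\alpha|/\sqrt{2\pi}$,

$$
\gamma\to\sqrt{\frac2\pi}\;\frac{1-2\xi/\sqrt\pi+\xi^2-e^{\xi^2}\operatorname{erfc}\xi}{\xi^3}.\tag{4}
$$

This behaves as $2/|\alpha|$ for large $|\alpha|$ and equals $4\sqrt2/3\pi$ at $\alpha=0$.

## III. Cluster formalism for the thermodynamics

We start from the Feynman-Kac form of the Mayer expansion [10]. A diagram $D$ of order $N$ consists of:

- $N$ labeled *segments*, each a Brownian path of duration $1/T$;
- a permutation $\pi$, drawn as $N$ *lines*, each joining the end of segment $i$ to the start of segment $\pi(i)$;
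- a set of *bonds* between pairs of segments, each carrying the factor $\exp(-\int V\,d\tau)-1$.

The graph with segments as vertices, and lines and bonds as edges, must be connected. Let $A(D)$ be its path integral per volume $\lambda_T^3$, and $w(D)=z^NA(D)/N!$. Then $b_Nz^N$ is exactly the sum of $w(D)$ over the diagrams of order $N$. Opening one line gives the diagrams for $f(k)$.

Expanding in $V$ turns each bond into a ladder of $\ell\ge1$ rungs, with times $0<t_1<\dots<t_\ell<1$ in units of $1/T$ and widths $\eta_1,\dots,\eta_\ell$. A piece of segment of duration $t$ carrying momentum $\mathbf k$ contributes $e^{-tk^2}$, and a rung contributes $e^{-\eta k^2}$.

We now use the familiar analogy between Gaussian diagrams and electrical networks [11], with momentum as the current. A whole segment has resistance 1, a rung has resistance $\eta\le1$, and a line has none. If $Q$ is the resistance matrix in a basis of loops, then

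$$
A(D)=\int d\sigma\int\prod_l\frac{d^3k_l}{\pi^{3/2}}\;e^{-\sum Q_{ll'}\mathbf k_l\cdot\mathbf k_{l'}}=\int d\sigma\,(\det Q)^{-3/2}.\tag{5}
$$

Here $d\sigma$ is the positive measure $\prod dt\,d\rho(\eta)$, summed over the numbers of rungs. We write $\langle\cdot\rangle$ for the normalized average with the weight in (5).

Let $R_e$ be the effective resistance between the two ends obtained by cutting the line $e$. The least power dissipated with a current $\mathbf k$ through $e$ is $R_ek^2$. The momentum on $e$ therefore has the normalized distribution $R_e^{3/2}e^{-R_ek^2}$, and

$$
f(k)=\sum_Dw(D)\sum_{e}\bigl\langle R_e^{3/2}e^{-R_ek^2}\bigr\rangle .\tag{6}
$$

We will use repeatedly that $R_e$ is at most the resistance of any path joining the two ends.

For a purely attractive potential the sum of all diagrams diverges, because large clusters collapse. The metastable gas is described either by partial sums or by resumming a family of diagrams. To specify the families, note that a diagram may split in two ways:

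1. A *bridge* is a bond whose removal disconnects the diagram. Removing it leaves two diagrams.
2. If cutting two lines disconnects the diagram, closing each side on itself leaves two diagrams.

We call a family, invariant under relabeling, **self-consistent** if it contains the one-segment diagram and if, for every such splitting, it contains $D$ exactly when it contains both parts. The first splitting expresses that every particle feels the mean field of the others. The second is the Dyson equation.

Repeated splitting reduces a diagram to irreducible pieces. Two segments end up in the same piece exactly when no bridge or pair of lines separates them, so the order of splitting is immaterial. Any finite or infinite choice of irreducible pieces, including the single segment, thus generates a self-consistent family.

For example, allowing all pieces with at most $p$ segments reproduces the exact $b_1,\dots,b_p$. This family converges for small $z$. Its diagrams are trees of pieces of bounded size, so there are at most $C^NN!$ of order $N$, and each has $O(N)$ bonds and $A(D)\le C^N$.

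All weights are positive. By Pringsheim's theorem, the radius of convergence $z_*$ of a family is therefore a singular point of its pressure. We call $0<z\le z_*$ the *gas branch*.

## IV. Virial expansion

Fix a self-consistent family, and let all sums run over it. Removing every bridge from a diagram leaves connected parts which we call *blocks*. With $|B|$ the number of segments in the block $B$, define

$$
X=\sum_Dw(D)\sum_{B\subset D}|B|^2 .\tag{7}
$$

Clearly $q\le X$. We first show that the attraction limits $X$, and then that $X$ limits the occupation numbers.

### A. Joining diagrams

Let $D$ be obtained by joining $D'$ and $D''$ with a bridge. Then

$$
A(D)\ge\gamma\,A(D')\,A(D'').\tag{8}
$$

To see this, fix all rungs, with $\ell$ of them in the bridge. As a basis of loops take those of $D'$, those of $D''$, and the $\ell-1$ cells between consecutive rungs of the bridge. The corresponding diagonal submatrices of $Q$ are $Q'$, $Q''$ and a matrix $Q_{\rm lad}$ that depends only on the rungs of the bridge. Fischer's inequality for positive definite matrices [12] gives

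$$
\det Q\le\det Q'\,\det Q''\,\det Q_{\rm lad}.
$$

The measure $d\sigma$ factorizes in the same way. Finally, $\int d\sigma\,(\det Q_{\rm lad})^{-3/2}$ is the sum of all ladders with zero external momenta, which is the perturbation series of (3). This proves (8).

Now $\chi$ is the sum of $w(D)$ over diagrams with an ordered pair of marked segments. Suppose that $j-1$ bridges separate the two marks. Removing them, and marking their endpoints, leaves a sequence of $j$ diagrams. Each carries an ordered pair of marks lying in a single block, and these are the objects counted by $X$.

By self-consistency this correspondence is one-to-one. Applying (8) to each bridge gives

$$
\chi\ge\sum_{j\ge1}\gamma^{\,j-1}X^j ,\tag{9}
$$

coefficient by coefficient in $z$. For $z<z_*$ the left side is finite, so

$$
X\le\frac{\chi}{1+\gamma\chi}<\frac1\gamma .\tag{10}
$$

By monotone convergence, $X\le1/\gamma$ also at $z_*$.

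### B. The occupation numbers

The permutation cycle through a line $e$ lies within one block $B$, so $R_e\le|B|$. The block has $|B|$ lines, and hence $\sum_{e\in B}R_e\le|B|^2$. Inserting $\sqrt R\,e^{-Rk^2}\le1/(\sqrt{2e}\,k)$ into (6) gives

$$
f(k)\le\frac{X}{\sqrt{2e}\,k}.\tag{11}
$$

This already excludes the $1/k^2$ singularity of the ideal gas at its transition. To reach $k=0$ we use the Dyson equation.

Say that two lines belong to the same *ring* if they coincide, or if cutting both disconnects the diagram. Cutting all $j$ lines of a ring leaves $j$ connected beads in a cyclic order. All of these lines carry the same momentum, so they share one resistance $R_r$. At fixed ring momentum the integral factorizes over the beads.

Let $U(k)$ be the part of (6) in which $e$ is alone in its ring. By self-consistency the beads can be chosen independently, so the terms of (6) in which the ring of $e$ has $j$ lines sum to $U^j$. Thus $f=\sum_{j\ge1}U^j$. In the language of [8], $U=e^{-\varepsilon/T}$, where $\varepsilon$ is the pseudo-energy.

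Counting each ring once, instead of once per line, replaces $U^j$ by $U^j/j$. This gives the identity

$$
\mathcal L(k)\equiv\log\bigl(1+f(k)\bigr)=\sum_Dw(D)\sum_{{\rm rings}\ r}\bigl\langle R_r^{3/2}e^{-R_rk^2}\bigr\rangle .\tag{12}
$$

The advantage of rings over lines is that a block cannot contain many rings of large resistance. We prove in Appendix A that, for every choice of rungs,

$$
\sum_{r\subset B}R_r^2\le720\,|B|^2 .\tag{13}
$$

Since $1-e^{-R\kappa^2}\le\kappa\sqrt R$, equations (12) and (13) imply, for any $\kappa>0$,

$$
\mathcal L(0)\le\mathcal L(\kappa)+720\,\kappa X .\tag{14}
$$

Choose $\kappa=1/(720X)$ and bound $f(\kappa)$ by (11). Then $1+f(0)\le e\,(1+720X^2/\sqrt{2e})$, so

$$
f(0)\le2+840\,X^2 .\tag{15}
$$

Equations (10), (11) and (15), together with $q\le X$, establish (1).

The constant in (15) is far from optimal. The power of $X$ cannot be lowered, since the ideal gas has $X={\rm Li}_{1/2}(z)$ and $f(0)\simeq X^2/\pi$ as $z\to1$.

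### C. Infinite negative scattering length

At unitarity, as $r_0/\lambda_T\to0$, equations (1) and (4) give

$$
n\lambda_T^3\le\frac{3\pi}{4\sqrt2}=1.666\ldots,\qquad \frac{T}{T_F}=\Bigl(\frac{4}{3\sqrt\pi\,q}\Bigr)^{2/3}>0.588 .\tag{16}
$$

The ideal gas condenses at $n\lambda_T^3=2.612$, or $T/T_F=0.436$. The bounds (16) involve no 3-body parameter. Diagrams containing Efimov states can move the end of the branch, but it must still satisfy (1).

### D. The exact series

Now take the family of all diagrams, so that no approximation is made. A subscript $[P]$ denotes the partial sum through order $z^P$. For any $z>0$ and any integers $M,P\ge1$, define

$$
Y=\gamma^{-1}\bigl(\gamma\,\chi_{[MP]}\bigr)^{1/M},\qquad \Lambda=\log(3+618\,Y^2).
$$

Then

$$
q_{[P]}\le Y,\qquad f_{[p]}(0)\le8+1680\,Y^2\quad\text{for all }p\le P/2\Lambda .\tag{17}
$$

In particular $Y\le2/\gamma$ unless $\gamma\chi_{[MP]}>2^M$. The exact series can thus build up an occupation much larger than $1+\gamma^{-2}$ only if the partial sums of the compressibility grow at least geometrically at the orders that follow.

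To derive (17), note that (9), (11), (12) and (14) hold coefficient by coefficient. The term $j=M$ in (9) gives $X_{[P]}\le Y$, and hence the first bound. With $\kappa=1/(720Y)$, equation (11) gives

$$
1+f_{[P]}(\kappa)\le1+309\,Y^2<\tfrac12e^\Lambda .\tag{18}
$$

Suppose that $\mathcal L_{[p]}(\kappa)\ge\Lambda$, and choose $\theta\le1$ with $\theta\mathcal L_{[p]}(\kappa)=\Lambda$. The polynomial $\sum_{j\le2\Lambda}(\theta\mathcal L_{[p]})^j/j!$ has degree at most $P$ in $z$, and its coefficients are at most those of $e^{\mathcal L}=1+f$. Its value is at least $e^\Lambda/2$, by Markov's inequality for a Poisson distribution. This contradicts (18).

Hence $\mathcal L_{[p]}(\kappa)<\Lambda$, and (14) gives $\mathcal L_{[p]}(0)<\Lambda+1$. The second bound follows from $1+f_{[p]}\le\exp\mathcal L_{[p]}$.

## V. Analysis of Bosons: the 2-body S-matrix equation

The approximation of [8] uses an on-shell kernel, so it is not one of the families above and needs its own argument. Here we can also identify the singularity that ends the branch.

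Let $v=zy$, with $y$ as in [8]. The integral equation of that paper becomes

$$
v=z+z^2\,K*\frac1u,\qquad u=e^{k^2}-v,\qquad K(k)=\frac{4}{\pi^2}\frac{\arctan(k/\nu)}{k},\tag{19}
$$

where $\nu=|\alpha|/\sqrt\pi$ and $*$ denotes convolution with the measure $d^3k$. The occupation numbers are $f=v/u$. The criterion for BEC in [7,8] is $\varepsilon(0)=0$, that is, $u_0\equiv1-v(0)=0$.

Expand $v=\sum v_N(k)z^N$. Each $v_N$ is positive, continuous and radially non-increasing, since products and convolutions preserve these properties. Let $z_*$ be the radius of convergence at $k=0$. For $z<z_*$ the series solves (19) and is the limit of the iteration starting from $y=1$. Finiteness of the sum forces $v(0)\le1$, and since $v(0)$ increases strictly with $z$, we have $u_0>0$ there.

Any positive function below $e^{k^2}$ that is at least as large as its image under the right side of (19) bounds all the iterates. There is therefore no solution for $z>z_*$. Also, since $K\le2/\pi k$, the constant $3/4$ has an image of at most $\frac14+\frac13\log4<\frac34$ when $z=\frac14$. Hence $z_*>1/4$ for all $\nu$.

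Differentiating (19), the function $\dot v=\partial_zv$ satisfies

$$
\dot v\ge1+\mathcal K\dot v,\qquad \mathcal Kh\equiv z^2K*(h/u^2).\tag{20}
$$

**The gap at finite scattering length.** For $\nu>0$ one has $-\nabla^2K=8\nu/[\pi^2(k^2+\nu^2)^2]$. Together with $u\ge e^{k^2}-1$, this gives

$$
0\le v(0)-v(k)\le\frac{4\zeta(3/2)}{3\sqrt\pi\,\nu^3}\,k^2 .\tag{21}
$$

Thus $u\le u_0+C_\nu k^2$ for $k\le1$. Evaluating (20) at the minimum of $\dot v$ on this ball gives

$$
z^2K(2)\int_{k<1}\frac{d^3k}{u^2}\le1 .
$$

The integral would diverge if $u_0\to0$. Hence $u_0>0$ also at $z_*$.

**The gap at unitarity.** For $\nu=0$, equation (19) implies $-\nabla^2v=8z^2/u\le8z^2/u_0$. For $k\le1$ it follows that

$$
u\le u_0+bk^2,\qquad b=\frac{4z^2}{3u_0}+e-1 .
$$

Moreover $-\nabla^2\dot v\ge8z^2\dot v/u^2$. In the variable $r=k\sqrt{b/u_0}$, the positive function $\phi=r\dot v$ then obeys

$$
\phi''+\frac{g}{(1+r^2)^2}\,\phi\le0,\qquad g=\frac{8z^2}{u_0b},\qquad 0<r\le\sqrt{b/u_0}.
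$$

The corresponding equality is solved by $\sqrt{1+r^2}\,\sin(\sqrt{1+g}\,\arctan r)$. By Sturm comparison, this function cannot vanish inside the interval.

Suppose that $z\ge1/4$ and $u_0\le1/30$. Then $g>3.55$ and $\sqrt{b/u_0}>11.2$. Since $\sqrt{4.55}\,\arctan11.2>3.16>\pi$, the function does vanish, which is a contradiction. As $u_0$ decreases with $z$, on the entire unitary gas branch

$$
\varepsilon(0)>T/30,\qquad f(0)\le29 .\tag{22}
$$

**The end of the branch.** Since $u_0>0$ at $z_*$, the right side of (19) is analytic near the limiting solution $v_*$, as a map on bounded continuous radial functions. The standard turning point argument [13] now applies.

The operator $\mathcal K$ is compact and has the same non-zero spectrum as the symmetric positive kernel $z^2u^{-1}Ku^{-1}$. Its largest eigenvalue is therefore simple, with eigenfunction $h>0$ and left eigenfunction $h/u^2$. By (20) this eigenvalue is below 1 for $z<z_*$. At $z_*$ it equals 1, since otherwise the implicit function theorem would give solutions beyond $z_*$.

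Write $v=v_*+th+\dots$ and project (19) on $h/u^2$. To leading order,

$$
C_1(z-z_*)+C_2t^2=0,\qquad C_1=\int\frac{h}{u^2}\Bigl(1+2z_*K*\frac1u\Bigr)>0,\qquad C_2=\int\frac{h^3}{u^3}>0 .
$$

So $v$ is analytic in $\sqrt{z_*-z}$, and for every $-\infty\le a_s<0$,

$$
q\simeq q_*-C\sqrt{z_*-z},\qquad\chi\propto(z_*-z)^{-1/2},\qquad b_N\simeq C'N^{-5/2}z_*^{-N},\tag{23}
$$

with $C,C'>0$.

The last relation follows by singularity analysis [14], because $z_*$ is the only singularity on $|z|=z_*$. Indeed, at any other point of the circle $|v|<v_*$, since $v_1,v_2>0$. The spectral radius of $\mathcal K$ is then below 1, and $v$ continues analytically.

The compressibility thus diverges while $f(0)$ stays finite. The critical line of [7,8] is a spinodal, the limit of mechanical stability, and the pseudo-energy does not vanish on it.

For large $\nu$ the line can be located explicitly. We have $K(0)(1-k^2/3\nu^2)\le K(k)\le K(0)=4/\pi^2\nu$. Using $1/u$ as a trial function, the largest eigenvalue is $z^2K(0)\int u^{-2}$ up to a factor $1+O(\nu^{-2})$. Setting it equal to 1 forces $u_0\to0$ and $z_*\to1$, and then $\int u^{-2}\simeq\pi^2/\sqrt{u_0}$. By (21), $q={\rm Li}_{3/2}(1-u_0)+O(\nu^{-3})$. Therefore

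$$
f(0)\simeq\frac{\alpha^2}{16\pi}\simeq\frac1{4\pi\gamma^2},\qquad q_*\simeq\zeta(3/2)-\frac{8\pi}{|\alpha|}.\tag{24}
$$

This recovers the Hartree-Fock collapse line [2], and it shows the same power of $\gamma$ as the general bound (1).

## VI. Analysis of Fermions

For two-component fermions the equation of [8] reads

$$
v=z+\frac{z^2}2\,K*\frac1{e^{k^2}+v}.\tag{25}
$$

It has exactly one positive solution for every $z>0$ and $\nu\ge0$, and this solution is analytic in $z$.

Existence follows from Schauder's theorem. The right side is a compact map of the convex set $z\le v\le z+\frac{z^2}{2}K*e^{-k^2}$ into itself.

For uniqueness, note that $K$ has the positive Fourier transform $8e^{-\nu|\mathbf x|}/|\mathbf x|^2$. Given two solutions, let $\delta=(e^{k^2}+v_1)^{-1}-(e^{k^2}+v_2)^{-1}$. Then

$$
\int\delta\,(v_1-v_2)=\frac{z^2}2\int\delta\,K*\delta\ge0 .
$$

The integrand on the left is negative wherever $v_1\ne v_2$, so the solutions coincide.

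Finally, the linearization of (25) is the identity plus a compact operator with non-negative spectrum, so it is invertible. The implicit function theorem makes $v$, and with it the free energy, analytic in $z$. The same holds for the dependence on $\nu>0$.

The approximation therefore has no phase transition at any $T>0$. In particular, the solution does not cease to exist at the entropy minimum used in [8] to estimate $T_c$, and that minimum is not a singularity.

## VII. Conclusions

We have shown that the metastable Bose gas does not reach condensation at any negative scattering length, including unitarity, in any self-consistent resummation of its cluster expansion. The mechanism is that a large $f(0)$ requires large blocks, while the attraction between large blocks makes the compressibility diverge first. For the 2-body S-matrix equation we identified the critical line as a spinodal and found the large-order behavior of the virial coefficients.

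For a general family we have proved that the end of the branch is not a condensation point, but have not classified the singularity there. The proof of (1) also relies on homogeneity and on the positivity in (2). It does not cover trapped gases, the upper branch, or interactions with a repulsive core, such as the 3-body cutoff used in the simulations of [15].

## Appendix A

We prove (13). Let $B$ be a block of $N$ segments, and order the resistances of its rings as $R_1\ge R_2\ge\dots\ge R_J$. We know that $J\le N$ and $R_1\le N$. The rest of the diagram is attached by bridges, so two lines of $B$ disconnect $B$ exactly when they disconnect the whole diagram. We claim that for integers $d\ge1$,

$$
R_j\le\tfrac{17}2\,d\,2^{-d}N\qquad\text{if }j\ge2^{d+2}.\tag{A1}
$$

It suffices to take $j=2^{d+2}\le J$. Choose one line from each of the first $j$ rings and delete these lines from $B$. Suppose that $c>1$ components remain. The number of deleted lines joining a given component to the others is even, because a permutation cycle that leaves must return. It is not zero, since $B$ is connected, and not two, since the lines belong to different rings. Hence $4c\le2j$.

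Thus $c\le j/2$ in all cases, and $B$ has a spanning tree that uses only $c-1$ of the chosen lines. At least $2^{d+1}$ of them lie outside the tree. Call these *chords*.

A walk around the tree has $2N-2$ steps and visits every segment. Divide it into $2^d$ consecutive groups, each spanning fewer than $2N/2^d$ steps, and assign each segment to one group that visits it. Form a multigraph with the $2^d$ groups as vertices and the chords as edges.

This multigraph has a cycle of length at most $2d$, by a standard argument [16]. Delete vertices of degree at most 2 one after another. Each deletion removes at most two edges, and deleting a last vertex would remove at most one. As there are at least $2^{d+1}$ edges, a non-empty graph of minimum degree at least 3 remains. If it had no cycle of length at most $2d$, a ball of radius $d$ in it would contain at least $1+3(2^d-1)>2^d$ vertices, which is impossible.

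Back in $B$, this cycle becomes a closed walk made of distinct chords and at most $2d$ paths in the tree. A tree path with $s$ edges meets $s+1$ segments and at most $s$ bonds. Crossing each bond by a single rung, its resistance is at most $2s+1$, and here $s<2N/2^d$.

Now cut one chord $e$ of the walk. The rest of the walk still joins its two ends, so

$$
R_j\le R_e\le2d\,\bigl(4N2^{-d}+1\bigr)\le\tfrac{17}2\,d\,2^{-d}N,
$$

where the last step uses $N\ge2^{d+2}$. This is (A1).

Use $R_j\le N$ for $j<2^8$, and (A1) for $2^{d+2}\le j<2^{d+3}$ with $d\ge6$. Then

$$
\frac1{N^2}\sum_jR_j^2\le255+289\sum_{d\ge6}\frac{d^2}{2^d}=255+289\cdot\frac{51}{32}<720 .
$$
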